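\documentclass[11pt, reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}

\def \R {\mathbb{R}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\intr}{int}


\begin{document}

\title[Sharp asymptotics in a free boundary optimization problem]{Sharp asymptotics in a free boundary\\ optimization problem for the $\infty$-Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study, as $p\to\infty$, the minimizers of the $p$-Dirichlet energy above an obstacle and under a volume constraint. The whole family converges for all but countably many volumes, and it can fail to converge for an exceptional one. For almost every volume, and for every volume if the domain is convex, the exterior free boundaries converge at the optimal rate $\log p/p$ and the minimizers at the rate $(\log p/p)^{1/2}$. The last estimate also improves the known rate $p^{-1/4}$ for the Dirichlet problem.

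\bigskip

\noindent \textbf{AMS Subject Classifications MSC 2020:} 35R35, 35J92, 35J94, 35B40.
\end{abstract}

\maketitle

\section{Introduction}

This paper determines whether, and how fast, an optimal insulation problem governed by the $p$-Laplacian approaches its counterpart for the operator
$$\Delta_\infty u:=\sum_{i,j=1}^{n}u_{x_i}u_{x_j}u_{x_ix_j}.$$
The temperature of a room must not drop below a given profile. The room may be heated, a limited amount of insulating material may be placed around it, and one looks for the cheapest configuration.

To be precise, let $n\geq2$, let $\Omega\subset\R^n$ be a smooth bounded domain, let $\varphi\in C_c^\infty(\Omega)$ be non-negative and not identically zero, and let $\gamma>0$. Write
$$m(u):=|\{u>0\}\setminus\Omega|,\qquad \mathbb{K}_p:=\{u\in W^{1,p}(\R^n)\,|\,u\geq\varphi,\ m(u)\leq\gamma\}$$
for $n<p\leq\infty$. The two problems are
\begin{equation}\label{P}\tag{$P_p$}
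\textrm{minimize}\quad E(u):=\int_{\R^n}|\nabla u|^p\,dx\quad\textrm{in }\mathbb{K}_p
\end{equation}
and, with $\Lip(u)$ denoting the Lipschitz constant,
\begin{equation}\label{L}\tag{$P_\infty$}
\textrm{minimize}\quad \Lip(u)\quad\textrm{in }\mathbb{K}_\infty.
\end{equation}
Minimizers of \eqref{L} are far from unique, and we single out the relevant ones.

\begin{definition}\label{d1.1}
A solution of \eqref{L} is a minimizer $u$ which satisfies, in the viscosity sense,
$$\Delta_\infty u\leq0\ \textrm{ in }\Omega\cup\{u>0\},\qquad \Delta_\infty u=0\ \textrm{ in }\{u>\varphi\}.$$
\end{definition}

This contains the conditions imposed in \cite{TU17}, and adds that heat is supplied only where $u=\varphi$.

Optimal design under a volume constraint goes back to \cite{AAC86}, which builds on \cite{AC81}; see \cite{BMW06, OT06} for the $p$-Laplacian. The model with a minimal temperature is due to Yu \cite{Y16}, for $p=2$. Teymurazyan and Urbano \cite{TU17} introduced \eqref{L}. Their main theorem states that a \emph{subsequence} of minimizers $u_p$ of \eqref{P} converges to a non-degenerate minimizer of \eqref{L}. They also address the convergence of the free boundaries along that subsequence. The limit is not identified and no rate is given. For the analogous problem with Dirichlet data in place of an obstacle, Rossi and Teixeira \cite{RT12} described the limiting configuration as a union of balls, by means of an envelope of cones, and studied its uniqueness. We borrow this description. As for rates, the best general estimate we know of concerns the Dirichlet problem, with no obstacle and no free boundary. It is Bungert's bound $O(p^{-1/4})$, which becomes $O(p^{-1/2})$ if the gradient of the limit stays away from zero \cite{B23}.

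Let $\Lambda$ be the least number for which the set
$$D:=\Omega\cup\bigcup_{\varphi(y)>0}B_{\varphi(y)/\Lambda}(y)$$
satisfies $|D\setminus\Omega|\leq\gamma$. We prove the following, for an arbitrary choice of the minimizers $u_p$.

\begin{itemize}
\item For every $\gamma$, the minimum in \eqref{L} is $\Lambda$, and
$$\Lambda\leq\Lip(u_p)\leq\Lambda+\frac Cp,\qquad |\{u_p>0\}\,\triangle\, D|\leq\frac Cp .$$
\item Problem \eqref{L} has a unique solution $u_\infty$ if and only if $D=\intr\overline D$. This holds for all $\gamma$ outside a countable set, and then the \emph{whole family} $u_p$ converges to $u_\infty$.
\item For all $\gamma$ outside a closed null set, which is empty if $\Omega$ is convex,
$$d_H\big(\partial\{u_p>0\},\partial\{u_\infty>0\}\big)\leq C\,\frac{\log p}{p},\qquad\|u_p-u_\infty\|_\infty\leq C\sqrt{\frac{\log p}{p}},$$
where $d_H$ is the Hausdorff distance. The first rate is optimal, even when $\Omega$ is a ball.
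\item The exceptional volumes cannot be dispensed with: in every dimension there are data for which $u_p$ does not converge.
\end{itemize}

We do not know the optimal rate for $\|u_p-u_\infty\|_\infty$. Our results place it between $\log p/p$ and $(\log p/p)^{1/2}$. Nothing is claimed about the interior free boundaries, because their convergence, asserted in the second part of \cite[Theorem 6.3]{TU17}, turns out to be false in general.

We use neither penalization nor the estimates of \cite{TU17}. Instead, we trade volume for energy by means of radial barriers like those of \cite{AC81}, keeping enough precision to find the exchange rate up to a power of $p$. After taking $p$-th roots, this locates the free boundary up to $\log p/p$. The uniform rate comes from a new comparison principle between $p$-subharmonic and $\infty$-superharmonic functions. As in \cite{AS10, B23}, we regularize by taking minima over balls and compose with a concave function. The new point is to use a different radius for each dyadic size of the slope, passing from one size to the next with the patching theorem of \cite{CGW07}.

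In Section \ref{S2} we construct $\Lambda$ and $D$ and collect standard facts. Section \ref{S3} contains the two exchange lemmas and an outer bound for the positivity set (Theorem \ref{t3.1}). The Lipschitz estimate (Theorem \ref{t4.1}) and the inner bound (Corollary \ref{c4.1}) are obtained in Section \ref{S4}, and the comparison principle (Theorem \ref{t5.1}) in Section \ref{S5}. In Section \ref{S6} we classify the solutions of \eqref{L} (Theorem \ref{t6.1}) and prove the main result (Theorem \ref{t6.2}). Section \ref{S7} is devoted to the counterexamples (Theorems \ref{t7.1} and \ref{t7.2}, and Proposition \ref{p7.1}).

\section{Preliminaries}\label{S2}

Unless otherwise stated, the positive constants $c,C$ and the meaning of ``$p$ large'' depend only on $\Omega$, $\varphi$ and $\gamma$. We put
$$M:=\max\varphi,\quad d_0:=\dist(\supp\varphi,\Omega^c),\quad\beta:=\frac{n-1}{p-1},\quad\alpha:=1-\beta .$$
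A radial function $q(s)$, $s=|x|$, has $\Delta_pq=(p-1)|q'|^{p-2}(q''+\beta q'/s)$. In particular, $|x|^\alpha$ is $p$-harmonic away from the origin.

The following facts will be used freely. For $p\leq\infty$, continuous $p$-subharmonic and $p$-superharmonic functions obey the comparison principle in bounded open sets and the strong maximum and minimum principles, respectively (see \cite{J93, C08} for $p=\infty$). Continuous weak sub- and supersolutions of $\Delta_pu=0$ are viscosity sub- and supersolutions \cite{JLM01}. Their locally uniform limits, as $p\to\infty$, are $\infty$-subharmonic and $\infty$-superharmonic, respectively \cite{BDM89}.

For $L>0$, let
$$\varphi_L(x):=\max_{y\in\R^n}\big(\varphi(y)-L|x-y|\big),\qquad A_L:=\{\varphi_L>0\}=\bigcup_{\varphi(y)>0}B_{\varphi(y)/L}(y).$$
Thus $\varphi_L$ is the least $L$-Lipschitz function above $\varphi$. Set
$$D_L:=\Omega\cup A_L,\qquad Z_L:=\R^n\setminus D_L,\qquad V(L):=|D_L\setminus\Omega|.$$
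The function
$$\Phi(x):=\max_{y\in\supp\varphi}\frac{\varphi(y)}{|x-y|},\qquad x\in\Omega^c,$$
is positive, Lipschitz and tends to zero at infinity, and $Z_L=\{x\in\Omega^c\,|\,\Phi(x)\leq L\}$. The proof of the next lemma is a variant of Kneser's argument for parallel sets \cite{K51}.

\begin{lemma}\label{l2.1}
The function $V$ is locally Lipschitz in $(0,\infty)$, and $|\{\Phi=L\}|=|\partial D_L|=0$ for every $L>0$.
\end{lemma}

\begin{proof}
Let $t>1$. For $x\in A_{L/t}$, choose $y(x)\in\supp\varphi$ maximizing $t^2\varphi(y)^2/L^2-|x-y|^2$. The maximum is positive, so
$$T(x):=\frac xt+\Big(1-\frac1t\Big)y(x)\in A_L.$$
Adding the inequalities that define $y(x)$ and $y(x')$ gives $(y(x)-y(x'))\cdot(x-x')\geq0$, whence $|T(x)-T(x')|\geq|x-x'|/t$. So $A_{L/t}$ is the image of a subset of $A_L$ under a $t$-Lipschitz map, and
$$|A_{L/t}\setminus A_L|\leq(t^n-1)|A_L|.$$
All the claims follow, since $\{\Phi=L\}\subset A_{L/t}\setminus A_L$ and $\partial D_L\subset\partial\Omega\cup\{\Phi=L\}$.
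\end{proof}

Since $V$ is non-increasing, vanishes for large $L$ and tends to infinity as $L\to0$, we can define
$$\Lambda:=\min\{L\,|\,V(L)\leq\gamma\},\qquad D:=D_\Lambda .$$
Then $V(\Lambda)=\gamma$, and $V(L)>\gamma$ for $L<\Lambda$. We have $\varphi_\Lambda\in\mathbb{K}_\infty$, and any $L$-Lipschitz $u\in\mathbb{K}_\infty$ lies above $\varphi_L$, which forces $V(L)\leq\gamma$. Hence \emph{the minimum in \eqref{L} is $\Lambda$}.

\begin{proposition}\label{p2.1}
Problem \eqref{P} has a minimizer. Every minimizer $u_p$ satisfies $0\leq u_p\leq M$ and $E(u_p)\leq\Lambda^p|D|$. It is positive in $\Omega$, $p$-superharmonic in $\{u_p>0\}$ and $p$-harmonic in $\{u_p>\varphi\}$.
\end{proposition}

\begin{proof}
The positivity sets of a minimizing sequence have measure at most $|\Omega|+\gamma$, so the sequence is bounded in $W^{1,p}(\R^n)$. A subsequence converges weakly and locally uniformly, and its limit belongs to $\mathbb{K}_p$ by Fatou's lemma. Comparing with $\min\{u_p,M\}$ and with $\varphi_\Lambda$ gives the two bounds. We stay in $\mathbb{K}_p$ if we add to $u_p$ a non-negative test function supported in $\Omega\cup\{u_p>0\}$, or a small test function supported in $\{u_p>\varphi\}$. This gives the differential relations, and positivity in $\Omega$ follows from the strong minimum principle.
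\end{proof}

From now on, $u_p$ denotes an arbitrary minimizer of \eqref{P}.

\section{Exchanging volume for energy}\label{S3}

In this section we estimate the energy gained by enlarging a positivity set and the energy lost by shrinking it. For $y\in\R^n$, $a>0$ and $0\leq\rho<R$, let
\begin{equation}\label{3.1}
b(x):=a\int_{\max\{|x-y|,\rho\}}^{R}\Big(\frac Rs\Big)^\beta ds\quad\textrm{in }B_R(y),\qquad b:=0\quad\textrm{elsewhere}.
\end{equation}
Then $b\in W^{1,p}(\R^n)$, and in the ring $\rho<|x-y|<R$ it is $p$-harmonic with $|\nabla b|\geq a$. If $\rho=0$, then $b(y)=aR/\alpha$. We say that $b$ is a \emph{barrier for $w$, with slope $a$}, if $b(x)\leq w(x)$ whenever $|x-y|\leq\rho$.

\begin{lemma}[Filling]\label{l3.1}
Let $w\in W^{1,p}(\R^n)$ be non-negative with $m(w)<\infty$, let $b$ be a barrier for $w$ with slope $a$, and let $w':=\max\{w,b\}$. Then
$$E(w')\leq E(w)-(p-1)a^p\big(m(w')-m(w)\big),$$
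and $E(w')<E(w)$ unless $b\leq w$. By decreasing $R$, one can replace $m(w')-m(w)$ with any smaller positive number.
\end{lemma}

\begin{proof}
The function $(b-w)_+$ vanishes outside the ring, so it can be used to test the equation for $b$. Therefore
$$E(w)-E(w')=\int_{\{b>w\}}\Big(|\nabla w|^p-|\nabla b|^p-p|\nabla b|^{p-2}\nabla b\cdot(\nabla w-\nabla b)\Big).$$
The integrand is non-negative, and positive where $\nabla w\neq\nabla b$. It equals $(p-1)|\nabla b|^p$ almost everywhere in $\{w=0<b\}$. This proves the first two claims. Decreasing $R$ decreases $b$, which therefore remains a barrier. The number $m(w')$ depends continuously on $R$ and tends to $m(w)$ as $R\downarrow\rho$.
\end{proof}

\begin{corollary}\label{c3.1}
For every $w\in\mathbb{K}_p$,
$$E(u_p)\leq E(w)-(p-1)(\alpha\Lambda)^p\big(\gamma-m(w)\big).$$
In particular, $m(u_p)=\gamma$.
\end{corollary}

\begin{proof}
Assume $m(w)<\gamma$ and let $L<\Lambda$. Since $V(L)>\gamma$, finitely many balls $B_{\varphi(y)/L}(y)$ cover a volume larger than $\gamma$ outside $\Omega$. For each of them, take $\rho=0$, $R=\varphi(y)/L$ and $a=\alpha L$ in \eqref{3.1}. Then $b(y)=\varphi(y)$, so $b$ is a barrier for any function above $\varphi$. Apply Lemma \ref{l3.1} with these barriers in turn, decreasing $R$ at the last step so as to stop when the volume is exactly $\gamma$. We obtain an element of $\mathbb{K}_p$ with energy at most $E(w)-(p-1)(\alpha L)^p(\gamma-m(w))$. Now let $L\uparrow\Lambda$.
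\end{proof}

\begin{lemma}[Cutting]\label{l3.2}
Let $B=B_r(y)$ with $\overline B\subset Z_L$, and let $a:=L\big(1+M/(Lr)\big)^\beta$. If $w\in W^{1,p}(\R^n)$ and $\varphi\leq w\leq M$, there is $w'\in W^{1,p}(\R^n)$ such that $\varphi\leq w'\leq w$, $\{w'>0\}=\{w>0\}\setminus\overline B$ and
$$E(w')\leq E(w)+p\,a^{p-1}\Big(a+\frac{nM}r\Big)\,|\{w>0\}\cap B|.$$
\end{lemma}

\begin{proof}
With $t=\dist(x,B)$, let $\psi(x):=a\int_r^{r+t}(r/s)^\beta ds$. The choice of $a$ gives $\psi\geq\min\{Lt,M\}$, while $\varphi\leq Lt$ because $\overline B\subset Z_L$. So $w':=\min\{w,\psi\}\geq\varphi$, and $\eta:=(w-\psi)_+$ has compact support.

Let $\sigma:=|\nabla\psi|^{p-2}\nabla\psi$ outside $B$ and $\sigma:=a^{p-1}(x-y)/r$ in $B$. This field is Lipschitz, and $\dv\sigma=(na^{p-1}/r)\chi_B$. By convexity outside $B$, and by Young's inequality in $B$,
$$|\nabla w'|^p-|\nabla w|^p\leq-p\,\sigma\cdot\nabla\eta+(p-1)a^p\chi_{\{w>0\}\cap B}.$$
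It remains to integrate and to note that $-\int\sigma\cdot\nabla\eta=(na^{p-1}/r)\int_Bw$.
\end{proof}

\begin{theorem}\label{t3.1}
For $p$ large, $u_p=0$ in $Z_{\Lambda-C\log p/p}$.
\end{theorem}

\begin{proof}
Let $x\in Z_{\Lambda-C_1\log p/p}$, with $C_1$ to be chosen. Since $\Omega$ is smooth, $x$ lies in a closed ball $\overline B\subset\Omega^c$ of radius $r=1/p$. Since $\Phi$ is Lipschitz, $\overline B\subset Z_L$ with $L=\Lambda-C_1\log p/p+C/p$. The corresponding slope in Lemma \ref{l3.2} satisfies $a\leq L(Cp)^\beta$. If $C_1$ is large enough, then $a^{p-1}\leq p^{-2}\Lambda^{p-1}$ for large $p$. As $\alpha^p\geq c$, it follows that
$$p\,a^{p-1}(a+nMp)<(p-1)(\alpha\Lambda)^p.$$
Apply Lemma \ref{l3.2} to $u_p$, and Corollary \ref{c3.1} to the resulting function. Unless $|\{u_p>0\}\cap B|=0$, we get $E(u_p)<E(u_p)$. Hence $u_p(x)=0$.
\end{proof}

In particular, the supports of the $u_p$ are uniformly bounded. Moreover, since $m(u_p)=\gamma$ and $V$ is continuous,
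\begin{equation}\label{3.2}
|\{u_p>0\}\,\triangle\,D|\leq2\big(V(\Lambda-C\log p/p)-\gamma\big)\longrightarrow0.
\end{equation}

\section{Uniform Lipschitz regularity}\label{S4}

We first show that a barrier slightly steeper than $\Lambda$ cannot cross a minimizer.

\begin{lemma}\label{l4.1}
There is $C_0>0$ such that, for $p$ large, every barrier $b$ for $u_p$ with slope $a\geq\lambda:=\Lambda+C_0/p$ satisfies $b\leq u_p$ in $\R^n$.
\end{lemma}

\begin{proof}
Suppose not, and let $w:=\max\{u_p,b\}$, so that $w\leq M$. By Lemma \ref{l3.1} and minimality, $m(w)=\gamma+v$ with $v>0$. Decreasing $R$, we can make $v$ as small as we wish, and
$$E(w)\leq E(u_p)-(p-1)\lambda^pv.$$
We will find $\tilde w\in\mathbb{K}_p$ such that
\begin{equation}\label{4.1}
E(\tilde w)\leq E(w)+Cp\Lambda^pv,
\end{equation}
with $C$ independent of $C_0$. For large $C_0$, this contradicts the minimality of $u_p$.

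\medskip

\textsc{Case 1.} There is a field $\xi\in C_c^\infty(\R^n\setminus\overline\Omega;\R^n)$ with $\int_D\dv\xi=-3$. By \eqref{3.2}, we have $\int_{\{w>0\}}\dv\xi\leq-2$ for $p$ large and $v$ small. The diffeomorphism $T(x):=x+v\xi(x)$ is the identity near $\overline\Omega$, so $\tilde w:=w\circ T^{-1}\geq\varphi$. For $v$ small,
$$m(\tilde w)=\int_{\{w>0\}\setminus\Omega}\det DT\leq\gamma+v-2v+Cv^2\leq\gamma$$
and $E(\tilde w)\leq(1+Cv)^{p+n}E(w)\leq(1+Cpv)E(w)$. Since $E(w)\leq\Lambda^p|D|$, we have \eqref{4.1}.

\medskip

\textsc{Case 2.} There is no such field. Then $\chi_D$ is almost everywhere constant in each of the finitely many components of $\R^n\setminus\overline\Omega$. Let $O$ be the union of those where it vanishes. Then $\overline O\subset Z_\Lambda$, and the other components have total volume $\gamma$.

Fix $r>0$, independent of $p$, so small that in each component of $O$ the following holds: the balls of radius $r$ contained in the component cover it, their centers form a connected set, and one of them has closure in $\{\Phi<\Lambda\}$. By Theorem \ref{t3.1}, $u_p$ vanishes in this last ball, so $\{w>0\}$ occupies a volume at most $v$ in it. By Lemma \ref{l3.2} with $L=\Lambda$, cutting any of the balls costs at most $Cp\Lambda^p$ per unit of volume removed.

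If $|\{w>0\}\cap B|\geq v$ for one of the balls $B$, then by continuity equality holds for some ball, and cutting that ball gives $\tilde w$. Otherwise, take countably many of the balls that cover $O$, cut them in turn, and stop as soon as $m\leq\gamma$. If this never happens, take the decreasing limit, which vanishes in $O$ and hence belongs to $\mathbb{K}_p$. The volume removed is at most $2v$, so \eqref{4.1} holds again.
\end{proof}

\begin{theorem}\label{t4.1}
For $p$ large, $\Lambda\leq\Lip(u_p)\leq\Lambda+C/p$.
\end{theorem}

\begin{proof}
The lower bound holds because $\Lambda$ is the minimum in \eqref{L}. Write $u=u_p$ and let $\ell:=\lambda(1+C_1/p)$, where $C_1$ is a large constant, in particular such that $\ell\geq\lambda/\alpha$. We show in three steps that $\Lip(u)\leq\ell$.

\medskip

\textsc{Step 1.} If $u(y)>0$, apply Lemma \ref{l4.1} with $\rho=0$, $a=\lambda$ and $R=\alpha u(y)/\lambda$. It follows that $u>0$ in $B_R(y)$, and so
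\begin{equation}\label{4.2}
u(y)\leq\ell\,\dist(y,\{u=0\}).
\end{equation}

\textsc{Step 2.} We claim that $u\geq\varphi_\ell$. It is enough to consider a point $z$ where $\varphi_\ell(z)=\varphi(y)-\ell|z-y|>\varphi(z)$. Then $y\neq z$, and $\nabla\varphi(y)=\ell e$ with $e:=(y-z)/|y-z|$. Let $\rho:=\Lambda/\|D^2\varphi\|_\infty$. By Taylor's formula, $\varphi\geq\varphi(y)$ in $\overline B_\rho(y+\rho e)$. Define $R$ and $a$ by
$$\varphi(y)=\ell\int_\rho^R\Big(\frac\rho s\Big)^\beta ds,\qquad a:=\ell\Big(\frac\rho R\Big)^\beta.$$
Since $\varphi(y)\leq M$, $\ell\geq\Lambda$ and $\beta\leq1/2$, we have $R\leq C$. Hence $a\geq\lambda$ if $C_1$ is large. The function \eqref{3.1} with center $y+\rho e$ is $\ell$-Lipschitz and equals $\varphi(y)$ in $\overline B_\rho(y+\rho e)$, so it is a barrier for $u$. By Lemma \ref{l4.1},
$$u(z)\geq b(z)\geq\varphi(y)-\ell|z-y|=\varphi_\ell(z).$$

\textsc{Step 3.} For $h\in\R^n$, consider the bounded open set
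$$U:=\{x\,|\,u(x+h)>u(x)+\ell|h|\}.$$
If $x\in U$, then $u(x)>0$ by \eqref{4.2}, and $u(x+h)>\varphi(x+h)$ by Step 2. So $u(\cdot+h)$ is $p$-harmonic in $U$, and $u+\ell|h|$ is $p$-superharmonic there. They agree on $\partial U$, and the comparison principle shows that $U$ is empty.
\end{proof}

\begin{corollary}\label{c4.1}
For $p$ large,
$$D_{\Lambda+C/p}\subset\{u_p>0\}\subset D_{\Lambda-C\log p/p}\qquad\textrm{and}\qquad|\{u_p>0\}\,\triangle\,D|\leq\frac Cp.$$
\end{corollary}

\begin{proof}
The first inclusion holds because $u_p\geq\varphi_{\Lambda+C/p}$ and $u_p>0$ in $\Omega$. The second is Theorem \ref{t3.1}. The sets $\{u_p>0\}$ and $D$ have equal measure and both contain $D_{\Lambda+C/p}$. So their symmetric difference has measure at most $2(V(\Lambda)-V(\Lambda+C/p))$, and Lemma \ref{l2.1} applies.
\end{proof}

\section{A quantitative comparison principle}\label{S5}

This section is independent of the free boundary problem. Let
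$$S_v(x):=\lim_{t\downarrow0}\Lip\big(v|_{B_t(x)}\big)$$
be the slope of $v$ at $x$, an upper semicontinuous function. If $v$ is $\infty$-superharmonic in $U$, then (see \cite{C08})
\begin{equation}\label{5.1}
t\mapsto\min_{\overline B_t(x)}v\ \textrm{ is concave in }[0,\dist(x,\partial U)),\textrm{ with derivative }-S_v(x)\textrm{ at }0.
\end{equation}
We also need the patching theorem of Crandall, Gunnarsson and Wang \cite{CGW07} (see also \cite[Proposition 5.1]{C08}), which we state for supersolutions.

\begin{lemma}\label{l5.1}
Let $U$ be bounded and open, let $v\in C(\overline U)$ be $\infty$-superharmonic in $U$, and let $g>0$ and $W:=\{x\in U\,|\,S_v(x)<g\}$. There is $v^g\in C(\overline U)$, $\infty$-superharmonic in $U$, such that $v^g\geq v$, $v^g=v$ in $\overline U\setminus W$, $v^g$ is locally $g$-Lipschitz in $W$, and $S_{v^g}\geq g$ in $U$.
\end{lemma}

Both $v$ and $v^g$ are $g$-Lipschitz along the segment joining a point of $W$ to a nearest point of $W^c$. Hence
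\begin{equation}\label{5.2}
v\leq v^g\leq v+2g\dist(\cdot,W^c).
\end{equation}

\begin{theorem}\label{t5.1}
Let $U\subset\R^n$ be bounded and open. Let $u\in C(\overline U)$ be $p$-subharmonic in $U$, and let $v$ be $L$-Lipschitz in $\overline U$ and $\infty$-superharmonic in $U$. If $u\leq v$ on $\partial U$ and $p\geq p_0(n)$, then
$$u\leq v+C(n)\,L\,\diam(U)\sqrt{\frac{\log p}p}\quad\textrm{in }U.$$
\end{theorem}

\begin{proof}
After scaling and adding a constant, we may assume that $L=\diam U=1$ and $0\leq v\leq1$. Set
$$h:=\frac1{\sqrt{p\log p}},\qquad A:=\frac{3\beta}h,\qquad f(t):=\frac{e^{3A}-e^{A(3-t)}}A.$$
Then $f''=-Af'$, $0<f'\leq e^{3A}$ in $[0,\infty)$, and $t\leq f(t)\leq e^{3A}t$ in $[0,3]$. For $k\geq0$, let $g_k:=2^{1-k}$ and $W_k:=\{x\in U\,|\,S_v(x)<g_k\}$, so that $W_0=U$. Put $v_0:=v+2\dist(\cdot,U^c)$, and $v_k:=v^{g_k}$ for $k\geq1$. Each $v_k$ satisfies \eqref{5.2}, with $g_k$ and $W_k$, and takes values in $[0,3]$. We prove by induction that
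\begin{equation}\label{5.3}
u\leq f(v_k)+\varepsilon_k\quad\textrm{in }\overline U,\qquad\varepsilon_k:=\beta+10\,k\,h\,e^{3A}.
\end{equation}

\textsc{Step 1.} For $y\in\partial U$, the function $v(y)+|x-y|^\alpha$ is $p$-harmonic in $U$ and lies above $u$ on $\partial U$, hence in $U$. Also, $t^\alpha\leq t+\beta$ in $[0,1]$ when $\beta\leq1/2$. Taking $y$ nearest to $x$, we obtain $u(x)\leq v_0(x)+\beta$, which gives \eqref{5.3} for $k=0$.

\medskip

\textsc{Step 2.} Assume \eqref{5.3} for $k-1$. Write $g:=g_k$, $W:=W_{k-1}$ and $r:=h/g$, and define
$$Q:=\{x\,|\,\dist(x,W^c)\geq2r\},\qquad w(x):=\min_{\overline B_r(x)}v_k\quad\textrm{for }x\in Q.$$
By \eqref{5.2}, we have $v_{k-1}\leq v+4g\dist(\cdot,W^c)$. Therefore $v_{k-1}\leq v_k+8h$ in $\overline U\setminus Q$, and \eqref{5.3} holds there. If $x\in\partial Q$, then $v$ is $2g$-Lipschitz in $\overline B_r(x)\subset W$, so
$$v_{k-1}(x)\leq v(x)+8h\leq\min_{\overline B_r(x)}v+10h\leq w(x)+10h.$$
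Thus $u\leq f(w)+\varepsilon_k$ on $\partial Q$. Since $w\leq v_k$, the induction will be complete once we show that $u-f(w)$ has no local maximum in the interior of $Q$.

\medskip

\textsc{Step 3.} Suppose that $x$ is such a maximum point, and let $y\in\overline B_r(x)$ satisfy $w(x)=v_k(y)$. As $S_{v_k}\geq g$, property \eqref{5.1} shows that $v_k$ has no local minima, so $|y-x|=r$. Let $x':=(x+y)/2$ and $\mu(t):=\min_{\overline B_t(x')}v_k$. Then $\mu(r/2)=w(x)$. By \eqref{5.1}, $\mu$ is concave in $[0,r]$ and has a supergradient $-\kappa\leq-g$ at $r/2$. For $z$ near $x$, the ball $\overline B_r(z)$ contains $\overline B_{r-|z-x'|}(x')$, and hence
$$w(z)\leq\mu(r-|z-x'|)\leq w(x)+\kappa\Big(|z-x'|-\frac r2\Big)=:\zeta(z),$$
with equality at $z=x$. So $u-f(\zeta)$ has a local maximum at $x$, and $\Delta_pf(\zeta)(x)\geq0$. But $f(\zeta)$ is radial about $x'$, and its $p$-Laplacian at $x$ has the sign of
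$$\kappa^2f''+\frac{2\beta}r\kappa f'=\kappa f'\Big(\frac{2\beta}r-A\kappa\Big).$$
This is negative, because $A\kappa\geq Ag=3\beta/r$. The contradiction proves \eqref{5.3}.

\medskip

Finally, take $k=\lceil\log_2p\rceil$. Then $v_k\leq v+4/p$, so $u\leq e^{3A}(v+4/p)+\varepsilon_k$. Both $A$ and $kh$ are at most $C(n)\sqrt{\log p/p}$, and the theorem follows.
\end{proof}

Applying the theorem to a pair of solutions and to their negatives, we improve the rate $p^{-1/4}$ of \cite{B23}, with no assumption on the gradient or on the domain.

\begin{corollary}\label{c5.1}
The $p$-harmonic and the $\infty$-harmonic extensions of an $L$-Lipschitz function on the boundary of a bounded open set $U$ differ by at most $C(n)L\diam(U)\sqrt{\log p/p}$, for $p\geq p_0(n)$.
\end{corollary}

\section{The limiting problem as $p\rightarrow\infty$}\label{S6}

We begin by finding all the solutions of \eqref{L}.

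\begin{theorem}\label{t6.1}
The map $u\mapsto\{u>0\}$ is a bijection from the solutions of \eqref{L} onto the open sets $G$ with $D\subset G\subset\intr\overline D$. In particular, the solution is unique if and only if $D=\intr\overline D$. For each solution $u$ there are $\theta,r_1>0$ such that
$$u(x)\geq\theta\dist(x,\partial\{u>0\}),\qquad\sup_{B_r(x_0)}u\geq\theta r,$$
for $x\in\{u>0\}$, $x_0\in\partial\{u>0\}$ and $r\leq r_1$. If $x_0\notin\overline\Omega$, then $\sup_{B_r(x_0)}u=\Lambda r$ for all $r\leq d_0$.
\end{theorem}

\begin{proof}
A solution $u$ is $\Lambda$-Lipschitz, so $u\geq\varphi_\Lambda$. It is positive in $\Omega$ by the strong minimum principle. Thus $D\subset\{u>0\}$. Since $m(u)\leq\gamma=|D\setminus\Omega|$, the open set $\{u>0\}\setminus\overline D$ is null, hence empty. So $\{u>0\}\subset\intr\overline D$.

If two solutions $u,u'$ have the same positivity set, then $u$ is $\infty$-harmonic and $u'$ is $\infty$-superharmonic in $\{u>u'\}$. By comparison this set is empty, and by symmetry $u=u'$.

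Given $G$, we solve the obstacle problem in $G$ by approximation, as in \cite{RTU15}. Let $w_p$ minimize $E$ among the functions above $\varphi$ that vanish outside $G$. It is $p$-superharmonic in $G$ and $p$-harmonic in $\{w_p>\varphi\}$, and $E(w_p)\leq E(\varphi_\Lambda)\leq\Lambda^p|D|$. By Morrey's inequality, a subsequence converges uniformly to a $\Lambda$-Lipschitz function $u\geq\varphi$, which is $\infty$-superharmonic in $G$ and $\infty$-harmonic in $\{u>\varphi\}$. As $|\partial D|=0$, we have $m(u)\leq\gamma$, so $u$ is a solution. It is positive in $D$, and every component of $G$ meets $D$. Therefore $\{u>0\}=G$.

We turn to the growth estimates. The domain $\Omega$ is smooth, and those balls $B_{\varphi(y)/\Lambda}(y)$ which meet $\Omega^c$ have radius at least $d_0$. So there is $r_1>0$ such that each $x\in\overline D$ lies in the closure of a ball $B_{r_1}(z)\subset D$. The centers $z$ range in a compact subset of $D$. Hence comparison with a cone gives $u\geq\theta'(r_1-|\cdot-z|)$, with $\theta'>0$ independent of $x$. Consequently, for every $t\leq r_1$ there is $x'$ with $|x'-x|\leq t$ and $u(x')\geq\theta't$. This is the second estimate. For the first, choose $t=\min\{r_1,\dist(x,\partial\{u>0\})/3\}$. Then $B_{2t}(x')\subset\{u>0\}$, and comparison with a cone gives $u(x)\geq u(x')/2$.

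Finally, if $x_0\notin\overline\Omega$, then $\Phi(x_0)=\Lambda$, so $\varphi(y)=\Lambda|x_0-y|$ for some $y\in\supp\varphi$. Since $\varphi_\Lambda\leq u\leq\Lambda|\cdot-x_0|$, we have $u=\Lambda|\cdot-x_0|$ on the segment from $x_0$ to $y$, whose length is at least $d_0$.
\end{proof}

The speed of convergence is governed by the modulus
$$\omega(\delta):=\sup\{\dist(x,Z_{\Lambda-\delta})\,|\,x\in Z_{\Lambda+\delta}\},\qquad0<\delta<\Lambda.$$
The use of Sard's theorem below, for a maximum of smooth functions, is in the spirit of \cite{BDDR16}.

\begin{lemma}\label{l6.1}
\begin{itemize}
\item[(1)] One has $\omega(0^+)=0$ if and only if $D=\intr\overline D$. This is the case for all $\gamma$ outside a countable set.
\item[(2)] There is a null set $\mathcal N$, closed in $(0,\infty)$ and empty if $\Omega$ is convex, such that for $\gamma\notin\mathcal N$ one has $\omega(\delta)\leq C\delta$ for small $\delta$.
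\end{itemize}
\end{lemma}

\begin{proof}
(1) The set $\{\Phi=\Lambda\}$ is null, and $\Omega^c$ is the closure of its interior. Hence $\{\Phi<\Lambda\}=\bigcup_{\delta>0}Z_{\Lambda-\delta}$ and $\intr Z_\Lambda$ have the same closure. Also, $Z_\Lambda=\bigcap_{\delta>0}Z_{\Lambda+\delta}$. By compactness, $\omega(0^+)=0$ exactly when $\{\Phi<\Lambda\}$ is dense in $Z_\Lambda$, that is, when $D=\intr\overline D$. If this fails, some point of $Z_\Lambda$ has a neighborhood in $\Omega^c$ where $\Phi\geq\Lambda$. Then $\Lambda$ is a local minimum value of $\Phi$. There are only countably many such values, each being the infimum of $\Phi$ over an element of a countable base, and $\gamma=V(\Lambda)$.

\medskip

(2) Let $F(x,y):=\varphi(y)/|x-y|$. For $x\in\Omega^c$, let $Y(x)\subset\Omega$ be the compact set where $F(x,\cdot)$ attains its maximum. Let $\nu$ be the outer normal of $\Omega$. Call $x$ \emph{regular} if there is a unit vector $\xi$ such that
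$$\xi\cdot(x-y)>0\ \textrm{ for all }y\in Y(x),\qquad\xi\cdot\nu(x)>0\ \textrm{ if }x\in\partial\Omega.$$
Call $L>0$ regular if all points of $\{\Phi=L\}$ are. If $\Omega$ is convex, every $x$ is regular: take for $\xi$ the normal at the point of $\overline\Omega$ nearest to $x$.

Since $Y$ is upper semicontinuous, a vector $\xi$ that works at $x$ works uniformly at all nearby points of $\Omega^c$. So the regular points form an open subset of $\Omega^c$, and the regular values an open subset of $(0,\infty)$. The derivative of $\Phi$ in the direction $\xi$ is $\max_{y\in Y(x)}\xi\cdot\nabla_xF(x,y)$, and $\nabla_xF$ is a negative multiple of $x-y$. If $\Lambda$ is regular, compactness therefore yields $c>0$ with the following property: for each $x\in\Omega^c$ with $|\Phi(x)-\Lambda|\leq c$ there is a unit vector $\xi$ such that
$$x+t\xi\in\Omega^c\quad\textrm{and}\quad\Phi(x+t\xi)\leq\Phi(x)-ct\quad\textrm{for }0\leq t\leq c.$$
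Thus $\omega(\delta)\leq2\delta/c$ for small $\delta$.

Suppose now that $x$ is not regular. Then the origin lies in the convex hull of the vectors $x-y$, $y\in Y(x)$, together with $\nu(x)$ if $x\in\partial\Omega$. So there are $y_0,\dots,y_n\in Y(x)$ and $t_i\geq0$, with $\sum t_i=1$, such that $\sum t_i\nabla_xF(x,y_i)$ vanishes or, if $x\in\partial\Omega$, is normal to $\partial\Omega$. Moreover, $\nabla_yF(x,y_i)=0$ and $F(x,y_i)=\Phi(x)$ for all $i$. Hence $\Phi(x)$ is a critical value of the smooth function $\sum t_iF(x,y_i)$ on the manifold
$$X\times\Omega^{n+1}\times\Big\{t\in\R^{n+1}\,\Big|\,\sum t_i=1\Big\},\qquad X=\R^n\setminus\overline\Omega\ \textrm{ or }\ X=\partial\Omega.$$
By Sard's theorem, the non-regular values form a null set. Let $\mathcal N$ be the intersection of its image under $V$ with $(0,\infty)$. It is null by Lemma \ref{l2.1}. It is closed in $(0,\infty)$, because $V$ is continuous and the preimage of a compact subset of $(0,\infty)$ is compact. If $\gamma\notin\mathcal N$, then $\Lambda$ is regular.
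\end{proof}

We can now prove the main result.

\begin{theorem}\label{t6.2}
For each $p>n$, let $u_p$ be any minimizer of \eqref{P}.
\begin{itemize}
\item[(1)] For every $\gamma$, each sequence $p_j\to\infty$ has a subsequence along which $u_p$ converges uniformly to a solution of \eqref{L}.
\item[(2)] Assume $D=\intr\overline D$, which holds for all but countably many $\gamma$, and let $u_\infty$ be the unique solution of \eqref{L}. Then $u_p\to u_\infty$ as $p\to\infty$, uniformly and weakly in every $W^{1,q}(\R^n)$, $1<q<\infty$. More precisely, for $p$ large and $\delta_p:=C\log p/p$,
\begin{align*}
d_H\big(\partial\{u_p>0\},\partial\{u_\infty>0\}\big)&\leq\omega(\delta_p)+C\delta_p\longrightarrow0,\\
\|u_p-u_\infty\|_\infty&\leq C\Big(\omega(\delta_p)+\sqrt{\delta_p}\Big).
\end{align*}
\item[(3)] If $\gamma\notin\mathcal N$, and in particular for every $\gamma$ if $\Omega$ is convex, then for $p$ large
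$$d_H\big(\partial\{u_p>0\},\partial\{u_\infty>0\}\big)\leq C\,\frac{\log p}p,\qquad\|u_p-u_\infty\|_\infty\leq C\sqrt{\frac{\log p}p}.$$
\end{itemize}
\end{theorem}

\begin{proof}
(1) By Theorems \ref{t3.1} and \ref{t4.1}, a subsequence converges uniformly to a function $u\geq\varphi$ with $\Lip(u)\leq\Lambda$. By Fatou's lemma, $m(u)\leq\gamma$. A compact subset of $\Omega\cup\{u>0\}$ eventually lies in $\{u_p>0\}$, and a compact subset of $\{u>\varphi\}$ eventually lies in $\{u_p>\varphi\}$. So the relations in Proposition \ref{p2.1} pass to the limit, and $u$ is a solution.

\medskip

(2) Write $\delta=\delta_p$. By Theorem \ref{t6.1} and Corollary \ref{c4.1}, both $\{u_\infty>0\}=D$ and $\{u_p>0\}$ lie between $D_{\Lambda+\delta}$ and $D_{\Lambda-\delta}$. A point on the boundary of either set therefore belongs to $\overline{D_{\Lambda-\delta}}\cap Z_{\Lambda+\delta}$. It is within distance $C\delta$ of a point of $D_{\Lambda+\delta}$, since the radii $\varphi(y)/L$ vary by at most $C\delta$. It is also within distance $\omega(\delta)$ of a point of $Z_{\Lambda-\delta}$. The segment joining these two points crosses both boundaries, which proves the first estimate.

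Let $\eta:=(\Lambda+1)\omega(\delta)$. The functions $u_p$ and $u_\infty$ are $(\Lambda+1)$-Lipschitz and vanish in $Z_{\Lambda-\delta}$. So both are at most $\eta$ in $Z_{\Lambda+\delta}$, a set that contains their zero sets. It follows that
$$U:=\{u_p>u_\infty+\eta\}\subset\{u_p>\varphi\}\cap\{u_\infty>0\},$$
$$U':=\{u_\infty>u_p+\eta\}\subset\{u_\infty>\varphi\}\cap\{u_p>0\}.$$
Both sets have diameter at most $C$. Apply Theorem \ref{t5.1} to the pair $(u_p-\eta,u_\infty)$ in $U$, and to the pair $(-u_p-\eta,-u_\infty)$ in $U'$. This gives $|u_p-u_\infty|\leq\eta+C\sqrt{\log p/p}$, which tends to zero by Lemma \ref{l6.1}. Weak convergence follows from the uniform bounds on the gradients and the supports.

\medskip

(3) Combine (2) with Lemma \ref{l6.1}.
\end{proof}

\section{Sharpness of the results}\label{S7}

We first show that the logarithm in the rate for the free boundaries is really there. It is produced by a point at which the limiting solution focuses.

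\begin{theorem}\label{t7.1}
There are data, with $\Omega$ a ball, such that for every minimizer $u_p$ and $p$ large,
$$d_H\big(\partial\{u_p>0\},\partial\{u_\infty>0\}\big)\geq c\,\frac{\log p}p,\qquad\|u_p-u_\infty\|_\infty\geq c\,\frac{\log p}p.$$
\end{theorem}

\begin{proof}
Let $\Omega=B_2(3e_1)$. Take $\varphi\leq|x|$ with $\varphi=|x|$ in $B_1(3e_1)$, and let $\gamma:=V(1)$. We have $\Phi(0)=1$ and $\Phi(te_1)>1$ for $0<t<1$. As $\R^n\setminus\overline\Omega$ is connected, it follows that $\gamma>0$, $\Lambda=1$ and $0\in\partial D$. By Theorem \ref{t4.1}, it suffices to show that $\delta:=u_p(0)+1/p\geq c\log p/p$. We may assume $\delta\leq\log p/p$.

For $|e|=1$, let $\chi(e):=16|e-e_1|^2$. With $r:=p^{-1/4}$, consider the sector
$$\Sigma:=\{se\,|\,r\leq s\leq3,\ |e|=1,\ \chi(e)\leq1\}.$$
We have $u_p(3e)\geq3$ when $\chi(e)\leq1$, and $\Lip(u_p)\leq1+C/p$. Hence $|u_p(se)-s|\leq C_1\delta$ in $\Sigma$. In particular, $u_p$ is positive, and so $p$-superharmonic, in a neighborhood of $\Sigma$. Define
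$$\psi(se):=q(s)-3C_1\delta\chi(e),\qquad q'(s)=(1-3C_1\delta)\Big(\frac2s\Big)^{\beta/2},$$
and let $se$ be a minimum point of $u_p-\psi$ in $\Sigma$.

We cannot have $\chi(e)=1$, since the value at $se_1$ would be smaller. We cannot have $s=3$, since $q(3)-q(2)\leq1-3C_1\delta$ and the value at $2e$ would be smaller. Next, the function $\zeta:=q-\psi$ is homogeneous of degree zero. So its first and second derivatives in the radial direction vanish, $|\nabla\zeta|\leq C\delta/s$ and $|D^2\zeta|\leq C\delta/s^2$. Using also $1/2\leq q'\leq2$, we get
\begin{align*}
(p-2)\Delta_\infty\psi+|\nabla\psi|^2\Delta\psi&=(q')^2\Big((p-1)q''+\frac{n-1}sq'\Big)+O\Big(\frac{p\delta^2}{s^3}+\frac\delta{s^2}\Big)\\
&=\frac1s\Big(\frac{n-1}2(q')^3+o(1)\Big),
\end{align*}
uniformly in $\Sigma$, because $s\geq p^{-1/4}$. Thus $\Delta_p\psi>0$ for $p$ large, and the minimum point is not interior.

The only possibility left is $s=r$. Then $q'(r)\leq\Lip(u_p)$, so
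$$(1-3C_1\delta)\,p^{\beta/8}\leq1+\frac Cp.$$
Since $p^{\beta/8}\geq1+\beta\log p/8$, we conclude that $\delta\geq c\log p/p$.
\end{proof}

The next result shows that the whole family need not converge for every $\gamma$. In the example, two fronts of $D$ meet along a sphere. The minimizers vanish near a part of that sphere, but not near all of it.

\begin{theorem}\label{t7.2}
For every $n\geq2$ there are a smooth bounded domain $\Omega$, an obstacle $\varphi$, a volume $\gamma$ and minimizers $u_p$ of \eqref{P} that do not converge as $p\to\infty$.
\end{theorem}

\begin{proof}
We first work with a radial open set having two components, and connect them at the end. Let $r_0\in(0,1/4)$ and $R\geq12$ be parameters, and set
$$H_1:=\overline B_{1/2},\qquad H_2:=\big\{\big||x|-R\big|\leq1/2\big\},\qquad\Omega_0:=B_{R+7}\setminus(H_1\cup H_2),$$
$$\gamma_0:=|H_1|+|H_2|-|B_{r_0}|.$$
Choose a non-negative radial $\varphi\in C_c^\infty(\Omega_0\cap B_{R+2})$ with
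$$\varphi\leq\min\big\{2,\ (|x|-r_0)_+,\ \big||x|-R\big|\big\},\qquad\varphi=1\ \textrm{ if }|x|\in\{1+r_0,\,R-1,\,R+1\}.$$
Let $\vartheta(x)$ be the angle between $x$ and $e_1$. Problem \eqref{P} for $(\Omega_0,\gamma_0)$ has a minimizer, as in Proposition \ref{p2.1}. Spherical symmetrization preserves the distribution of a function on each sphere centered at the origin and does not increase $E$ (see \cite{K85, SW03}). It therefore preserves both constraints, and we can pick a minimizer $u_p$ which is non-decreasing in $\vartheta$ on each sphere. Let $\kappa:=\frac12e^{1-n}\mathcal H^{n-1}(\partial B_1)$. In Steps 1--3, the constants $c_n,C_n$ depend only on $n$.

\medskip

\textsc{Step 1.} We choose $r_0$ so that, for any $R\geq12$, one has $E(u_p)<\kappa$ for $p$ large. For $s\geq1$ and $\tau\in(0,1)$, let $w:=\min\{2,w_1,w_2,w_3\}$, where
$$w_1:=\Big(1-\frac sp\Big)\Big(|x|-r_0+\frac{4s}p\Big)_+,\qquad w_3:=\frac12(R+7-|x|)_+,$$
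$$w_2:=\sqrt{P^2+Q^2},\qquad P:=\Big(1+\frac4p\Big)\Big(\big||x|-R\big|-\frac1p\Big)_+,\qquad Q:=\frac12(R\vartheta-\tau)_+.$$
For $p$ large, $w_1\geq\min\{2,(|x|-r_0)_+\}$, and $P\geq\big||x|-R\big|$ outside $H_2$. Hence $w\geq\varphi$. The function $w$ vanishes outside $B_{R+7}$, in $B_{r_0-4s/p}$, and in the subset of $H_2$ where $P=Q=0$. So
$$|\{w>0\}\setminus\Omega_0|\leq\gamma_0+\frac{C_n\,s\,r_0^{n-1}-c_n\tau^{n-1}}p.$$

The set $\{w_2<2\}$ lies in the shell $\big||x|-R\big|<3$. There, $\nabla P\perp\nabla Q$, $|\nabla P|\leq1+4/p$ and $|\nabla Q|\leq2/3$. Thus $|\nabla w_2|^p\leq e^4$, and $|\nabla w_2|^p\to0$ almost everywhere in $\{Q>0\}$. The contributions of $w_1$ and $w_3$ to $E(w)$ are at most $e^{-s}|B_3|$ and $2^{-p}|B_{R+7}|$. By dominated convergence,
$$\limsup_{p\to\infty}E(w)\leq C_n(\tau^{n-1}+e^{-s}).$$
Fix $\tau$ and $s$ so that the right-hand side is less than $\kappa$, and then $r_0$ so small that $w$ is admissible.

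\medskip

\textsc{Step 2.} For $p$ large, $u_p$ has a zero in $H_2$. Otherwise, the volume constraint forces $|\{u_p=0\}\cap H_1|\geq|B_{r_0}|$. The function $(1-u_p)_+$ vanishes on $\partial B_{1+r_0}$. By Schwarz symmetrization, $E(u_p)$ is then at least the $p$-capacity of $\overline B_{r_0}$ in $B_{1+r_0}$, which is
$$\mathcal H^{n-1}(\partial B_1)\,\alpha^{p-1}\big((1+r_0)^\alpha-r_0^\alpha\big)^{1-p}\geq\mathcal H^{n-1}(\partial B_1)\,\alpha^{p-1}\longrightarrow2\kappa.$$
This contradicts Step 1. By monotonicity in $\vartheta$, there is a zero $x_p\in H_2$ on the positive $e_1$-axis.

\medskip

\textsc{Step 3.} If $R$ is large, then $u_p>0$ in $H_2\cap\{\vartheta\geq\pi/4\}$ for $p$ large. Otherwise, $u_p$ vanishes on the cap $\{\vartheta\leq\pi/4\}$ of some sphere contained in $H_2$. One of the spheres $|x|=R\pm1$, on which $u_p\geq1$, is within distance $1$ of that sphere. H\"older's inequality along the radial segments between them gives $E(u_p)\geq c_n(R-1)^{n-1}$. We fix $R$ so that this exceeds $\kappa$.

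\medskip

\textsc{Step 4.} Choose a neck $N\subset H_2\cap\{\pi/4<\vartheta<3\pi/4\}$ such that $\Omega:=\Omega_0\cup N$ is a smooth domain, and let $\gamma:=\gamma_0-|N|>0$. Any function admissible for $(\Omega,\gamma)$ is admissible for $(\Omega_0,\gamma_0)$, and the converse holds for functions that are positive in $N$. By Step 3, both $u_p(x)$ and $u_p(-x)$ are therefore minimizers for $(\Omega,\gamma)$.

By Theorem \ref{t6.2}(1), along some sequence $p_j\to\infty$ we have $u_p\to u$ uniformly and $x_p\to x^*$. Then $u(x^*)=0$. On the other hand, $u_p$ is positive, and so $p$-superharmonic, in the connected open set
$$G:=\big\{\big||x|-R\big|<1,\ \vartheta>\pi/4\big\}.$$
Hence $u$ is $\infty$-superharmonic in $G$. It is not identically zero there, since $u\geq\varphi$, so it is positive in $G$. In particular, $u(-x^*)>0$. Selecting $u_{p_j}(x)$ for even $j$ and $u_{p_j}(-x)$ for odd $j$, we obtain minimizers with two different limit points.
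\end{proof}

Finally, there is no analogue of Theorem \ref{t6.2} for the interior free boundaries.

\begin{proposition}\label{p7.1}
There are data such that, for every $p>n$, every minimizer $u_p$ of \eqref{P} and every solution $u$ of \eqref{L},
$$d_H\Big(\partial\big(\{u_p>\varphi\}\cap\Omega\big),\ \partial\big(\{u>\varphi\}\cap\Omega\big)\Big)\geq1.$$
\end{proposition}

\begin{proof}
Let $\Omega=\{1<|x|<4\}$, and let $\varphi\leq|x|-1$ in $\Omega$, with equality exactly on the spheres $|x|=2$ and $|x|=3$. Then $\Phi\leq1$ in $\overline B_1$ and $\Phi\geq2$ on $\partial B_4$. For $\gamma:=V(3/2)$ we have $\Lambda=3/2$, so $u=0$ in $\overline B_1$ by Theorem \ref{t6.1}.

In the set $\{u>(|x|-1)_+\}$, both $u$ and $|x|-1$ are $\infty$-harmonic, so this set is empty. In the ring $1<|x|<3$, comparison gives $u\geq|x|-1$. Thus $u=|x|-1$ in the ring, and the sphere $|x|=2$ belongs to the interior free boundary of $u$. However, $u_p$ is $p$-superharmonic in the same ring, and there
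$$u_p(x)\geq2\,\frac{|x|^\alpha-1}{3^\alpha-1}>|x|-1\geq\varphi(x),$$
by the strict concavity of $t^\alpha$. So the interior free boundary of $u_p$ does not meet the ring.
\end{proof}

\end{document}
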